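\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{Pb}{Problem}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Ex}{Example}[section]

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RZ}{\mathbb{R}/\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gb}{\overline{\mathcal{G}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tchi}{\widetilde{\chi}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Arithmetic colorings and flows:\\ sharp admissibility and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Adderio and Moci proved that the arithmetic $q$-colorings and $q$-flows of a labelled graph are counted by evaluations of its arithmetic Tutte polynomial when every label divides $q$. We show that, beyond a sharp bound on $q$, each formula holds if and only if $q$ is a multiple of an explicit integer. For colorings the bound is linear in the labels, and we find the sign of the error. For arbitrary lists in abelian groups, we show that the known divisibility hypothesis is not necessary, and we replace it by one that is necessary for large $q$.

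We also solve the duality problem of D'Adderio and Moci: we characterize the labelled graphs that have a dual, and we construct one whenever it exists.
\end{abstract}

\maketitle

\section*{Introduction}

By a classical theorem of Tutte \cite{Tu}, the proper $q$-colorings and the nowhere zero $q$-flows of a graph are counted by its Tutte polynomial, for every positive integer $q$. D'Adderio and Moci \cite{DM} extended both formulas to graphs whose edges carry positive integer labels, using the arithmetic Tutte polynomial. They need $q$ to be \textit{admissible}, that is, divisible by all the labels, and they show by an example that this hypothesis cannot simply be dropped.

Br\"and\'en and Moci \cite{BM} generalized these results to lists in finitely generated abelian groups. The counting functions are quasi-polynomials, and the formulas hold for the multiples of an integer $\rho$, now called the \textit{lcm period} (see also \cite{BL}). Other abelian groups of colors are treated in \cite{LTY}. Tran and Yoshinaga \cite{TY} described the constituents of the quasi-polynomials through toric arrangements, and their coefficients are compared in \cite{CW} and \cite{CF}. For lists of nonzero vectors in a \textit{free} abelian group, Higashitani, Tran and Yoshinaga \cite{HTY} proved that $\rho$ is the minimum period (see also \cite{KT}).

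This leaves two questions. Distinct constituents may take the same value, so the minimum period does not tell us whether the formulas hold at a given $q$. Moreover, the groups attached to labelled graphs can have torsion, and we will see that the theorem of \cite{HTY} fails for groups with torsion.

In this paper we answer both questions. We leave aside the labelled graphs whose counting function vanishes identically. Let $L$ be the sum of the labels of the regular edges that do not become loops when the dotted edges are contracted. We prove that for $q\geq 2L$ the coloring formula holds \textit{if and only if} $\rho$ divides $q$, and that otherwise its error has a prescribed sign. For every $L\geq 1$ this equivalence can fail at $q=2L-1$ (\textbf{Theorem \ref{thm:color}}). Without dotted edges, admissibility is necessary and sufficient once $q$ is at least six times the maximum weighted degree (\textbf{Corollary \ref{cor:local}}). For flows the same equivalence holds once $q$ exceeds the absolute values of the coefficients of the polynomial. This bound is sharp too, and no bound polynomial in the sum of the labels exists (\textbf{Theorem \ref{thm:flow}}).

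For an arbitrary list we weaken the hypothesis of Br\"and\'en and Moci to one that is also necessary for large $q$. The correct modulus is a divisor of $\rho$ with the same prime factors, and every such divisor occurs (\textbf{Theorem \ref{thm:list}}).

The paper \cite{DM} ends by asking for a topological-arithmetic characterization, and an explicit construction, of the dual of a labelled graph. We solve this problem in \textbf{Theorem \ref{thm:dual}}.

Section 1 fixes the notation for labelled graphs, and Section 2 deals with general lists. The theorem on colorings is stated in Section 3 and proved in Section 4. Sections 5 and 6 do the same for flows, and Sections 7 and 8 for duality. Section 9 contains some comments and a question that we could not settle.

\section{Labelled graphs}

We follow the terminology of \cite{DM}. A \textit{labelled graph} $(\G,\ell)$ consists of a finite graph $\G=(V,E)$, with multiple edges allowed but no loops, a partition $E=R\sqcup D$ into \textit{regular} and \textit{dotted} edges, and a map $\ell:E\to\Z_{>0}$. We orient the edges arbitrarily and call $e^+,e^-$ the ends of $e$. The number of connected components of $\G$ is $k$.

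Contracting the dotted edges gives a graph $\Gb=(\overline V,R)$, which may have loops. We denote by $R'$ the set of regular edges that are not loops of $\Gb$. To keep the two graphs apart, we speak of \textit{cycles} in $\G$ and of \textit{circuits} in $\Gb$, and we regard both as sets of edges.

For $S\subseteq E$, let $r(S)$ be the size of a maximal forest in $S$. The rank of $A\subseteq R$ in $\Gb$ is then $\rk(A)=r(A\cup D)-r(D)$. Let $N_S$ be the matrix with columns $x_e:=\ell(e)(e^+-e^-)\in\Z^V$, for $e\in S$. The \textit{multiplicity} $m(A)$ of $A\subseteq R$ is the order of the torsion subgroup of $\coker N_{A\cup D}$. The pair $(\rk,m)$ is the \textit{arithmetic matroid} of $(\G,\ell)$, and its \textit{arithmetic Tutte polynomial} is
\begin{equation}\label{eq:tutte}
M_{\G,\ell}(x,y):=\sum_{A\subseteq R}m(A)(x-1)^{\rk(R)-\rk(A)}(y-1)^{|A|-\rk(A)}.
\end{equation}

We write $\lcm(S)$ for the least common multiple of the labels in $S$, with $\lcm(\emptyset)=1$, and we set
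\begin{align*}
\varepsilon(S)&:=\gcd\{\lcm(F): F\text{ is a maximal forest in }S\},\\
\rho=\rho(\G,\ell)&:=\lcm\bigl(\varepsilon(D),\lcm(R')\bigr).
\end{align*}
Every admissible integer is a multiple of $\rho$, and the converse holds if $D=\emptyset$.

Once a prime $p$ is fixed, $v_p$ denotes the $p$-adic valuation and
$$S^{<j}:=\{e\in S: v_p(\ell(e))<j\}.$$
The next lemma refines the known description of $m(A)$ as a gcd over maximal forests (cf. \cite{DM,BL,Le}).

\begin{Lem}\label{lem:smith}
The torsion subgroups of $\coker N_S$ and of $\coker N_S^{T}$ are isomorphic, and have exponent $\varepsilon(S)$. For each prime $p$, the valuation of their order is
$$\sum_{j\geq1}\bigl(r(S)-r(S^{<j})\bigr).$$
\end{Lem}

\begin{proof}
A matrix and its transpose have the same invariant factors. Fix $p$, and build greedily a maximal forest $F$ in $S$ such that $F^{<j}$ is a maximal forest in $S^{<j}$ for every $j$. The ends of any $e\in S$ are joined by a path in $F$ whose labels have valuation at most $v_p(\ell(e))$. Hence, over the localization $\Z_{(p)}$, the vectors $x_f$ with $f\in F$ span all the columns of $N_S$.

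The vectors $f^+-f^-$ with $f\in F$ are part of a basis of $\Z^V$. So the $p$-part of the torsion subgroup is $\bigoplus_{f\in F}\Z/p^{v_p(\ell(f))}\Z$. Exactly $r(S)-r(S^{<j})$ edges of $F$ have valuation at least $j$, which gives the order. The valuation of the exponent is the least $i\geq0$ with $r(S^{<i+1})=r(S)$, and this is $v_p(\varepsilon(S))$.
\end{proof}

\begin{Lem}\label{lem:rho}
We have $\rho=\lcm\{\varepsilon(A\cup D):A\subseteq R\}$.
\end{Lem}

\begin{proof}
Let $I\subseteq R'$ be a maximal forest of $\Gb$ contained in $A$. For every maximal forest $F$ in $D$, the set $I\cup F$ is a maximal forest in $A\cup D$. Hence $\varepsilon(A\cup D)$ divides $\lcm(\varepsilon(D),\lcm(I))$, which divides $\rho$. Conversely, $A=\emptyset$ gives $\varepsilon(D)$. Each $e\in R'$ lies in all the maximal forests in $D\cup\{e\}$, so $\ell(e)$ divides $\varepsilon(D\cup\{e\})$.
\end{proof}

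\section{Lists in abelian groups}

\subsection{Definitions}

Let $X$ be a finite list in a finitely generated abelian group $\Gamma$ of rank $d$. For a sublist $A$, let $\rk(A)$ be the rank of $\langle A\rangle$, let $\Gamma_A$ be the torsion subgroup of $\Gamma/\langle A\rangle$, and let $m(A):=|\Gamma_A|$. Define $M_X(x,y)$ as in \eqref{eq:tutte}, and set
$$P_X(t):=(-1)^{\rk(X)}t^{d-\rk(X)}M_X(1-t,0)=\sum_{A\subseteq X}(-1)^{|A|}m(A)\,t^{d-\rk(A)}.$$
Let $\chi_X(q)$ be the number of homomorphisms $\Gamma\to\Z/q\Z$ that vanish on no element of $X$. The \textit{lcm period} $\rho(X)$ is the least common multiple of the exponents of the groups $\Gamma_A$. Br\"and\'en and Moci \cite{BM} proved that $\chi_X(q)=P_X(q)$ when $\rho(X)$ divides $q$.

Let $T:=\Hom(\Gamma,\RZ)$, and identify $\Hom(\Gamma,\Z/q\Z)$ with the group of $q$-torsion points of $T$. The subgroup $H_A$ of the characters vanishing on $A$ has dimension $d-\rk(A)$, and its group of connected components is isomorphic to $\Gamma_A$.

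A component $W$ of some $H_A$ is called a \textit{layer}, and its \textit{order} $o(W)$ is its order in this group of components. Since a torus is divisible, $W$ contains $q^{\dim W}$ points of $q$-torsion if $o(W)\mid q$, and none otherwise. In particular $o(W)$ does not depend on $A$. The least common multiple of the orders of all the layers is $\rho(X)$.

A torsion element of $\Gamma$ is constant, as a function, on each component of $T$. We call a layer \textit{live} if no torsion element of $X$ vanishes on it, and we set
$$\sigma(X):=\lcm\{o(W): W\text{ is a live layer}\}.$$

The following lemma is due to Tran and Yoshinaga \cite[Sections 3 and 4]{TY}. We recall its proof.

\begin{Lem}\label{lem:layers}
There are integers $\mu(W)$, with $(-1)^{d-\dim W}\mu(W)>0$ for every live layer $W$, such that
$$P_X(t)=\sum_{W\text{ live}}\mu(W)\,t^{\dim W},\qquad \chi_X(q)=\sum_{W\text{ live},\ o(W)\mid q}\mu(W)\,q^{\dim W}.$$
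\end{Lem}

\begin{proof}
Expand $\chi_X(q)$ by inclusion-exclusion, and in both expressions collect the terms belonging to the same layer $W$. Its coefficient is the sum of $(-1)^{|A|}$ over the spanning sublists $A$ of $X_W:=\{x\in X: x\text{ vanishes on }W\}$. This is the constant term of the characteristic polynomial of the matroid of $X_W$. It is zero if this matroid has a loop, that is, if $W$ is not live. Otherwise it is nonzero with sign $(-1)^{\rk(X_W)}$, by Rota's sign theorem \cite{Ro}.
\end{proof}

\subsection{The correct modulus}

If $P_X=0$ there is no live layer, and $\chi_X$ vanishes identically. We exclude this case.

\begin{Thm}\label{thm:list}
Suppose that $P_X\neq0$, and let $h$ be the largest absolute value of its coefficients.
\begin{enumerate}
\item If $\sigma(X)\mid q$, then $\chi_X(q)=P_X(q)$. For $q>h$ the converse holds.
\item The minimum period of the quasi-polynomial $\chi_X$ is $\sigma(X)$.
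\item The integer $\sigma(X)$ divides $\rho(X)$ and has the same prime factors. The two are equal if $X$ has no torsion elements.
\item If $a\mid b$ are positive integers with the same prime factors, then some list with $P_X\neq 0$ has $\sigma(X)=a$ and $\rho(X)=b$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Fix $q$, and let $Q(t)$ be the sum of $\mu(W)t^{\dim W}$ over the live layers with $o(W)\nmid q$. Then $P_X(q)-\chi_X(q)=Q(q)$. If $\sigma(X)\mid q$, the sum is empty. Otherwise, since terms of equal degree have equal signs, $Q$ is nonzero and its coefficients are at most $h$ in absolute value. A positive integer root of $Q$ divides its lowest nonzero coefficient, so it is at most $h$.

(2) By Lemma \ref{lem:layers}, $\sigma(X)$ is a period. If $\pi$ is any period, then $\chi_X$ agrees with a polynomial on the multiples of $\pi$. The multiples of $\pi\sigma(X)$ show that this polynomial is $P_X$. By (1), $\sigma(X)$ divides all large multiples of $\pi$, hence it divides $\pi$.

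(3) Clearly $\sigma(X)\mid\rho(X)$, with equality if all layers are live. Let $p$ be a prime dividing $m(A)$ for some $A$, and let $I$ be a maximal independent sublist of $A$. Since $H_A\subseteq H_I$ have the same dimension, $H_I$ has a component $U$ of order $p$. Since $I$ is independent, evaluation maps the identity component of $T$ onto $(\RZ)^I$. So $H_I$ meets every component of $T$, and therefore it has a live component $W$.

Suppose that $p\nmid o(W)$. Then $W+U$ has order $p\cdot o(W)$. A torsion element of $X$ takes on $W$ a nonzero value killed by $o(W)$, and on $U$ a value killed by $p$. The sum of these values is nonzero, so $W+U$ is live. In either case $p\mid\sigma(X)$.

(4) Let $\Gamma$ be the finite group with $T=\Z/b\Z\times\Z/a\Z$. Let $\varphi_0:=(0,1)\in T$, and let $X$ consist of all $x\in\Gamma$ with $\varphi_0(x)\neq0$. Then $\rho(X)=b$. A point $\varphi\in T$ is live if and only if $\ker\varphi\subseteq\ker\varphi_0$, that is, $\varphi_0=i\varphi$ for some integer $i$. By the second coordinate, $i$ is prime to $a$, hence to $b$. So the live points are the generators of $\langle\varphi_0\rangle$, and $\sigma(X)=a$.
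\end{proof}

\begin{Ex}\label{ex:collapse}
Let $\Gamma=\Z/4\Z\times\Z/2\Z$ and $X=\{(0,1),(2,1)\}$. Then $P_X=2$, while $\chi_X(q)$ is $2$ for even $q$ and $0$ for odd $q$. Here $\sigma(X)=2$ and $\rho(X)=4$.
\end{Ex}

\begin{Rem}
For free $\Gamma$, parts (2) and (3) reduce to the theorem of \cite{HTY}, and the argument through the orders of the layers is close to the one in \cite{KT}.
\end{Rem}

\section{Arithmetic colorings}

\subsection{Definitions}

For a function $c$ from $V$ to an abelian group, write $\delta c(e):=c(e^+)-c(e^-)$. An \textit{arithmetic $q$-coloring} of $(\G,\ell)$ is a map $c:V\to\Z/q\Z$ such that $\ell(e)\,\delta c(e)$ is nonzero for $e\in R$ and zero for $e\in D$. We denote their number by $\chi_{\G,\ell}(q)$, and we compare it with the polynomial
$$\tchi_{\G,\ell}(t):=(-1)^{|\overline V|-k}\,t^k\,M_{\G,\ell}(1-t,0).$$
The first main theorem of \cite{DM} says that $\chi_{\G,\ell}(q)=\tchi_{\G,\ell}(q)$ for admissible $q$.

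Let $X$ be the list $(x_e)_{e\in R}$ in $\Gamma=\coker N_D$. Then $\chi_{\G,\ell}=\chi_X$ and $\tchi_{\G,\ell}=P_X$. By Lemmas \ref{lem:smith} and \ref{lem:rho}, $\rho=\rho(X)$. In particular $\tchi_{\G,\ell}\neq0$ if and only if there is a $q$-coloring for some $q$. This is automatic when $\Gb$ has no loops.

We measure the size of the labels by
$$L:=\sum_{e\in R'}\ell(e)\qquad\text{and}\qquad \Delta:=\max_{u\in\overline V}\ \sum_{e\in R',\ u\in e}\ell(e).$$

\subsection{Main result}

\begin{Thm}\label{thm:color}
Let $(\G,\ell)$ be a labelled graph with $\tchi_{\G,\ell}\neq0$. For every positive integer $q\geq2L$,
$$\chi_{\G,\ell}(q)=(-1)^{|\overline V|-k}q^kM_{\G,\ell}(1-q,0)\quad\Longleftrightarrow\quad\rho\mid q.$$
More precisely, the following hold for a positive integer $q$.
\begin{enumerate}
\item If $\rho\mid q$, then $\chi_{\G,\ell}(q)=\tchi_{\G,\ell}(q)$.
\item If $\rho\nmid q$, $\varepsilon(D)\mid q$ and $q\geq\min(L,6\Delta)$, then $\chi_{\G,\ell}(q)>\tchi_{\G,\ell}(q)$.
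\item If $\varepsilon(D)\nmid q$ and $q\geq2L$, then $\chi_{\G,\ell}(q)<\tchi_{\G,\ell}(q)$.
\end{enumerate}
For every $L\geq1$, the equivalence fails at $q=2L-1$ for some such labelled graph.
\end{Thm}

Part (1) is a case of the theorem of \cite{BM}. The new statements are (2), (3) and the sharpness of the bound.

\begin{Ex}
Take two parallel regular edges with labels $2$ and $3$, and a pendant dotted edge with label $2$, as in \cite{DM}. Then $\tchi_{\G,\ell}(t)=2t(t-4)$, $\rho=6$, $\varepsilon(D)=2$ and $L=5$. For $q=10,11,12$ there are $160,110,192$ colorings, while the polynomial takes the values $120,154,192$. These are instances of (2), (3) and (1) respectively.
\end{Ex}

\begin{Ex}\label{ex:sharp}
Take a path made of a dotted edge with label $2$ and a regular edge with label $L$. Then $\tchi_{\G,\ell}(t)=2t(t-L)$. The integer $q=2L-1$ is prime to both labels, so
$$\chi_{\G,\ell}(q)=q(q-1)=2q(q-L)=\tchi_{\G,\ell}(q),$$
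although $\rho$ is even and $q$ is odd.
\end{Ex}

\begin{Rem}\label{rm:hard}
No criterion that can be checked in polynomial time covers all small $q$, unless $\mathrm{P}=\mathrm{NP}$. Indeed, take a graph with $a$ proper $3$-colorings, make its edges regular with label $1$, and add a disjoint regular edge with label $2$. Then $\chi_{\G,\ell}(3)=6a$ and $\tchi_{\G,\ell}(3)=3a$. So the formula holds at $q=3$ if and only if the given graph is not $3$-colorable.
\end{Rem}

Without dotted edges, parts (1) and (2) give a converse to the theorem of \cite{DM} with a bound independent of the size of the graph.

\begin{Cor}\label{cor:local}
Suppose that $D=\emptyset$ and $q\geq6\Delta$. Then $\chi_{\G,\ell}(q)\geq\tchi_{\G,\ell}(q)$, with equality if and only if $q$ is admissible.
\end{Cor}

\begin{Rem}\label{rm:local}
The linear dependence on $\Delta$ is optimal. For $\Delta\geq3$, take the complete graph $K_{\Delta+1}$ with all labels $1$, and a disjoint edge with label $\Delta-1$. Both sides vanish at $q=\Delta$, which is not admissible.
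\end{Rem}

By Theorems \ref{thm:list} and \ref{thm:color}, the integers $\sigma(X)$ and $\rho$ have the same large multiples. So the collapse seen in Example \ref{ex:collapse} does not occur for labelled graphs.

\begin{Cor}
If $\chi_{\G,\ell}$ is not identically zero, then its minimum period is $\rho$.
\end{Cor}

\section{Proof of Theorem \ref{thm:color}}

We will write both sides of the formula as sums of chromatic polynomials of gain graphs, in the sense of Zaslavsky \cite{Za}. We use a geometric language.

A \textit{wall} in $(\RZ)^n$ is a subset $\{z:z_u-z_{u'}=a\}$, with $u\neq u'$ and $a\in\RZ$. We also regard it as an edge joining the vertices $u$ and $u'$. If the walls of a set $S$ have a common point, then their intersection $\bigcap S$ is parametrized by one free coordinate for each connected component of the graph $(\{1,\dots,n\},S)$. For a finite set $\HH$ of walls, put
$$f_\HH(t):=\sum_{S\subseteq\HH,\ \bigcap S\neq\emptyset}(-1)^{|S|}\,t^{\dim\bigcap S}.$$
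Let $\HH[q]$ be the set of walls of $\HH$ with $qa=0$. The other walls contain no $q$-torsion point. By inclusion-exclusion, $f_{\HH[q]}(q)$ is the number of $q$-torsion points lying on no wall of $\HH$.

A wall $g\in\HH$ is a copy of $(\RZ)^{n-1}$ in which the two ends of $g$ are merged. The nonempty intersections of $g$ with the other walls form a set $\HH^g$ of walls in $g$. Separating the sets $S$ that contain $g$ from the others gives
\begin{equation}\label{eq:delres}
f_\HH=f_{\HH\setminus\{g\}}-f_{\HH^g}.
\end{equation}
Here a wall of $\HH^g$ that arises $s$ times may be counted once, because $\sum_{i\geq1}(-1)^i\binom si=-1$.

\begin{Lem}\label{lem:bounds}
If $t>0$ and $t\geq|\HH|$, then $t^n(1-|\HH|/t)\leq f_\HH(t)\leq t^n$.
\end{Lem}

\begin{proof}
We use induction on $|\HH|$, starting from $f_\emptyset=t^n$. For $g\in\HH$ we have $|\HH^g|<|\HH|$, so $0<f_{\HH^g}(t)\leq t^{n-1}$ by induction. Now apply \eqref{eq:delres}.
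\end{proof}

The second half of the next proof adapts to walls the approach to Sokal's bound on chromatic roots \cite{So} through broken circuits, which is due to Jenssen, Patel and Regts \cite{JPR}.

\begin{Lem}\label{lem:mono}
Suppose that every vertex is an end of at most $\Delta$ walls of $\HH$, and let $\HH'\subsetneq\HH$. If $t\geq\min(|\HH|,6\Delta)$, then $f_{\HH'}(t)>f_\HH(t)$.
\end{Lem}

\begin{proof}
The hypotheses on $\HH$ pass to its subsets. Removing one wall at a time, by \eqref{eq:delres} it is enough to prove that $f_{\HH^g}(t)>0$ for $g\in\HH$. If $t\geq|\HH|$, this follows from Lemma \ref{lem:bounds}. So assume $t\geq6\Delta$. In the graph $\HH^g$, the merged vertex $u_0$ has degree at most $2\Delta$, and the others have degree at most $\Delta$.

\underline{Step 1}: reduction to forests. Order the walls of $\HH^g$. Given $S\subseteq\HH^g$ with $\bigcap S\neq\emptyset$, call a wall \textit{active} if it contains the intersection of the smaller walls of $S$. Adding or removing the smallest active wall changes neither $\bigcap S$ nor the set of active walls. So only the sets with no active wall contribute to $f_{\HH^g}$. We call them \textit{unbroken}.

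Unbroken sets are forests, since the largest wall of a cycle in $S$ is active. For a forest $S$, a wall can be active only if its ends are joined by a path in $S$, and whether it is active depends only on this path. Hence a forest is unbroken if and only if all its trees are.

For a set $U$ of vertices, let $Z(U)$ be the sum of $(-1/t)^{|S|}$ over the unbroken forests $S$ with all their edges inside $U$. If $U$ consists of all the vertices, then $f_{\HH^g}(t)=t^{n-1}Z(U)$. For $u\in U$ we have
\begin{equation}\label{eq:rec}
Z(U)=\sum_\tau(-1/t)^{|\tau|}\,Z(U\setminus V(\tau)).
\end{equation}
Here $\tau$ runs over the unbroken trees in $U$ that contain $u$, including the one with no edges, and $|\tau|$ is the number of edges.

\underline{Step 2}: counting trees. Let $y(s)=\sum_{i\geq0}(i+1)^{i-1}s^i/i!$ be the power series satisfying $y=e^{sy}$. Consider a graph in which $u$ has degree at most $a\Delta$, where $a\in\{1,2\}$, and the other vertices have degree at most $\Delta$. We claim that the sum of $(s/\Delta)^{|\tau|}$ over the trees containing $u$ is coefficientwise at most $y(s)^a$.

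Such a tree is determined by choosing, for each edge $uu'$, either nothing or a tree that contains $u'$ and avoids $u$. By induction on the number of vertices, the sum is coefficientwise at most $(1+sy/\Delta)^{a\Delta}$, hence at most $e^{asy}=y^a$. This proves the claim.

Since $e^{1.43/4}<1.43$, iterating $y\mapsto e^{y/4}$ from $y=1$ shows that $y(1/4)\leq1.43$. Let $y_0$ and $y_1$ be the values at $1/4$ of the even and the odd part of $y$. Then $y_0\geq1+\frac3{32}+\frac{125}{6144}>1.11$. Therefore $y_1<1/3$, and the odd part of $y^2$ has value $2y_0y_1<1$.

\underline{Step 3}: positivity. We show by induction on $|U|$, starting from $Z(\emptyset)=1$, that
$$Z(U)\geq\tfrac23\,Z(U\setminus\{u\})>0\qquad\text{whenever }u\in U\text{ and }u_0\notin U.$$
By the induction hypothesis, each term of \eqref{eq:rec} satisfies
$$0<Z(U\setminus V(\tau))\leq(3/2)^{|\tau|}Z(U\setminus\{u\}).$$
We discard the terms with $|\tau|$ even and positive, and we use $3/(2t)\leq1/(4\Delta)$. By Step 2, $Z(U)\geq(1-y_1)Z(U\setminus\{u\})$, which completes the induction.

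Finally, let $U$ consist of all the vertices and let $u=u_0$. The same estimate, now with $a=2$, gives $Z(U)\geq(1-2y_0y_1)Z(U\setminus\{u_0\})>0$.
\end{proof}

We return to the labelled graph. Its character group is
$$T=\{c:V\to\RZ\ \mid\ \ell(e)\,\delta c(e)=0\text{ for all }e\in D\}.$$
The identity component consists of the functions that are constant on each component of $(V,D)$. It is $(\RZ)^n$ with $n:=|\overline V|$. For $e\notin R'$, the value $\delta c(e)$ is constant on each component $K$ of $T$. The component $K$ is live if and only if $\ell(e)\,\delta c(e)\neq0$ on $K$ for all $e\in R\setminus R'$. By Lemma \ref{lem:smith}, $o(K)$ divides $\varepsilon(D)$.

In each $K$ choose an $o(K)$-torsion point $c_K$, and identify $K$ with $(\RZ)^n$ by writing $c=c_K+z$. Let $\HH_K$ be the set of the walls
$$\{c\in K:\delta c(e)=i/\ell(e)\},\qquad e\in R',\quad 0\leq i<\ell(e).$$
Then $|\HH_K|\leq L$, and each vertex is an end of at most $\Delta$ of these walls. If $o(K)\mid q$, then $c$ is $q$-torsion if and only if $z$ is. In this case the wall displayed above belongs to $\HH_K[q]$ if and only if $\ell(e)\mid qi$. We obtain
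\begin{equation}\label{eq:decomp}
\chi_{\G,\ell}(q)=\sum_{K\text{ live},\ o(K)\mid q}f_{\HH_K[q]}(q),\qquad \tchi_{\G,\ell}(t)=\sum_{K\text{ live}}f_{\HH_K}(t).
\end{equation}
The first identity counts the colorings one component at a time. The second follows from the first and Theorem \ref{thm:list} when $t$ is a multiple of $\rho$, hence it holds for all $t$.

The next lemma controls the components missing from the first sum.

\begin{Lem}\label{lem:half}
If $\varepsilon(D)\nmid q$, then at most half of the live components of $T$ have order dividing $q$.
\end{Lem}

\begin{proof}
Choose a prime $p$ such that $j:=v_p(q)+1\leq v_p(\varepsilon(D))$. No maximal forest in $D$ lies in $D^{<j}$. So there are a component $U$ of $(V,D^{<j})$ and a dotted edge $e_0$ with exactly one end in $U$. Let $\eta:V\to\RZ$ be equal to $p^{-j}$ on $U$ and to $0$ elsewhere. Every dotted edge leaving $U$ has label divisible by $p^j$, so $\eta\in T$.

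Let $K$ be live with $o(K)\mid q$, and put $c:=c_K+\eta$. If an edge $e$ has exactly one end in $U$, then $\delta c(e)$ is the sum of $\pm p^{-j}$ and an element killed by $q$. Its order is therefore divisible by $p^j$. Taking $e=e_0$, we see that $K+\eta$ contains no $q$-torsion point.

We check that $K+\eta$ is live. Let $e\in R\setminus R'$. If $\ell(e)\,\delta\eta(e)=0$, then $\ell(e)\,\delta c(e)=\ell(e)\,\delta c_K(e)\neq0$. Otherwise $e$ has exactly one end in $U$ and $p^j\nmid\ell(e)$, so again $\ell(e)\,\delta c(e)\neq0$.

Thus $K\mapsto K+\eta$ maps the live components of order dividing $q$ injectively to the remaining live components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:color}]
Part (1) follows from Theorem \ref{thm:list}. Since $\tchi_{\G,\ell}\neq0$, the number $b$ of live components is positive.

In part (2), every component has order dividing $q$, and some $e\in R'$ has $\ell(e)\nmid q$. For each live $K$, the wall $\delta c(e)=1/\ell(e)$ lies in $\HH_K$ but not in $\HH_K[q]$. By Lemma \ref{lem:mono}, $f_{\HH_K[q]}(q)>f_{\HH_K}(q)$. We conclude by \eqref{eq:decomp}.

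In part (3), let $b_q$ be the number of live components of order dividing $q$. By \eqref{eq:decomp} and Lemmas \ref{lem:bounds} and \ref{lem:half},
$$\tchi_{\G,\ell}(q)\ \geq\ b\,q^n\Bigl(1-\frac Lq\Bigr)\ \geq\ \frac b2\,q^n\ \geq\ b_q\,q^n\ \geq\ \chi_{\G,\ell}(q).$$
If $L=0$ the second inequality is strict, and if $b_q=0$ the third one is. Otherwise each set $\HH_K[q]$ in \eqref{eq:decomp} contains a wall $\delta c(e)=0$. Then the last inequality is strict, by Lemma \ref{lem:mono} with $\HH'=\emptyset$.

The equivalence follows from (1), (2) and (3), and the last assertion is Example \ref{ex:sharp}.
\end{proof}

\section{Arithmetic flows}

\subsection{Definitions}

An \textit{arithmetic $q$-flow} of $(\G,\ell)$ is a vector $w\in(\Z/q\Z)^E$ such that $N_Ew=0$ and $w(e)\neq0$ for all $e\in R$. We denote their number by $\chi^*_{\G,\ell}(q)$. The second main theorem of \cite{DM} says that for admissible $q$ this number is the value at $q$ of
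$$\tchi^*_{\G,\ell}(t):=(-1)^{|R|-|\overline V|+k}\,t^{|D|-|V|+|\overline V|}\,M_{\G,\ell}(0,1-t).$$
Expanding \eqref{eq:tutte}, we get
\begin{equation}\label{eq:flow}
\tchi^*_{\G,\ell}(t)=\sum_{A\subseteq R}(-1)^{|A|}\,m(R\setminus A)\,t^{|E\setminus A|-r(E\setminus A)}.
\end{equation}
If some regular bridge has label $1$, then there are no flows for any $q$, and both functions vanish identically.

\subsection{Main result}

\begin{Thm}\label{thm:flow}
Let $(\G,\ell)$ be a labelled graph in which no regular bridge has label $1$. Then $\tchi^*_{\G,\ell}\neq0$, and the minimum period of $\chi^*_{\G,\ell}$ is $\rho$. Let $h$ be the largest absolute value of a coefficient of $\tchi^*_{\G,\ell}$. For every integer $q>h$,
$$\chi^*_{\G,\ell}(q)=\tchi^*_{\G,\ell}(q)\quad\Longleftrightarrow\quad\rho\mid q.$$
Even when $D=\emptyset$, the equivalence can fail at $q=h$, and $h$ cannot be replaced by any polynomial in the sum of the labels.
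\end{Thm}

\begin{Ex}\label{ex:flow1}
Let $a$ be odd. Take two parallel regular edges with labels $1$ and $a$, and a disjoint regular edge with label $2$. Then $\tchi^*_{\G,\ell}(t)=t-a$, $h=a$ and $\rho=2a$. For odd $q$ the edge with label $2$ must have weight $0$, so there are no flows. Hence the formula holds at $q=a=h$.
\end{Ex}

\begin{Ex}\label{ex:flow2}
Let $p_1=2,p_2,\dots,p_s$ be the first $s$ primes, and take a cycle of $s+2$ regular edges with labels $1,2,p_1,\dots,p_s$. Then $\rho=p_1\cdots p_s$ and $m(R)=2$. The multiplicity of a proper subset is the product of its labels. By \eqref{eq:flow},
$$\tchi^*_{\G,\ell}(t)=2t+\prod_{e\in R}(\ell(e)-1)-\prod_{e\in R}\ell(e)=2t-2\rho.$$
For $q=2\rho-1$ all the labels are units modulo $q$, so $\chi^*_{\G,\ell}(q)=q-1=\tchi^*_{\G,\ell}(q)$. Here $q\geq2^s$, while the sum of the labels is $O(s^2\log s)$.
\end{Ex}

\section{Proof of Theorem \ref{thm:flow}}

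Let $\Gamma^*:=\coker N_E^T$, a quotient of $\Z^E$, and let $X^*$ be the list of the classes of the basis vectors $e\in R$. A homomorphism $\Gamma^*\to\Z/q\Z$ is a solution of $N_Ew=0$, so $\chi^*_{\G,\ell}=\chi_{X^*}$.

For $A\subseteq R$ we have $\Gamma^*/\langle A\rangle=\coker N_{E\setminus A}^T$. This group has rank $|E\setminus A|-r(E\setminus A)$. By Lemma \ref{lem:smith}, its torsion subgroup has order $m(R\setminus A)$ and exponent $\varepsilon(E\setminus A)$. Hence $P_{X^*}=\tchi^*_{\G,\ell}$ by \eqref{eq:flow}, and $\rho(X^*)=\rho$ by Lemma \ref{lem:rho}. The formula for the rank also shows that the torsion elements of $X^*$ are the regular bridges.

\begin{Lem}\label{lem:bridges}
If no regular bridge has label $1$, then the order of every layer of $X^*$ divides the order of some live layer.
\end{Lem}

\begin{proof}
Let $E_0$ be the set of all the bridges of $\G$, regular or dotted. Summing the equations $N_Ew=0$ over the vertices on one side of $e\in E_0$ gives $\ell(e)w(e)=0$. Therefore
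$$\Hom(\Gamma^*,\RZ)=T'\times\prod_{e\in E_0}\bigl(\ell(e)^{-1}\Z/\Z\bigr),$$
where $T'$ is the corresponding group for the graph with $E_0$ deleted. A component of $H_A$ has the form $W=W'\times\{w_0\}$. Put $w_1:=(1/\ell(e))_{e\in E_0}$. Then $W'\times\{w_1\}$ is a component of $H_{A\setminus E_0}$. It is live, because $w_1$ is nonzero on the regular bridges. Its order is $\lcm(o(W'),\lcm(E_0))$, which is a multiple of $o(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
By Lemma \ref{lem:bridges}, live layers exist and $\sigma(X^*)=\rho$. So $\tchi^*_{\G,\ell}\neq0$ by Lemma \ref{lem:layers}, and Theorem \ref{thm:list} gives the period and the equivalence. The last assertion follows from Examples \ref{ex:flow1} and \ref{ex:flow2}.
\end{proof}

\section{Dual labelled graphs}

\subsection{Definitions}

As in \cite{DM}, a \textit{dual} of $(\G,\ell)$ is a labelled graph $(\G^*,\ell^*)$ that realizes the dual arithmetic matroid. That is, its regular edges are identified with $R$, and its rank and multiplicity functions are
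$$\rk^*(A)=|A|-\rk(R)+\rk(R\setminus A),\qquad m^*(A)=m(R\setminus A).$$

Two distinct regular edges are in the same \textit{block} if they lie on a common circuit of $\Gb$. The blocks are the connected components of the matroid $\rk$, and also those of $\rk^*$ (see \cite{Ox}). Each loop and each bridge of $\Gb$ is a block by itself. For a circuit $C$, and for a block $B$ that is not a bridge, set
\begin{align*}
n(C)&:=\gcd\{\lcm(Z):Z\text{ is a cycle of }\G\text{ with }Z\cap R=C\},\\
n_B&:=\lcm\{n(C):C\subseteq B\text{ is a circuit}\}.
\end{align*}
For a bridge $B=\{e\}$ set $n_B:=\ell(e)$. Every label in $B$ divides $n_B$, and $n_B=\lcm(B)$ if $D=\emptyset$.

For a prime $p$, let $S_p$ be the set of regular edges whose label is divisible by $p$. We define
$$\kappa_p(B):=\rk(B)-\rk(B\setminus S_p),\qquad \omega:=\prod_B\prod_p p^{\,v_p(n_B)\,\kappa_p(B)}.$$
So $\kappa_p(B)+1$ is the number of pieces into which $B$ falls when the edges of $S_p$ are deleted. Since the rank is additive over the blocks,
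\begin{equation}\label{eq:kappa}
\kappa_p(B)=|S_p\cap B|-\rk^*(S_p\cap B).
\end{equation}

\subsection{Main result}

\begin{Thm}\label{thm:dual}
A labelled graph $(\G,\ell)$ has a dual if and only if the following conditions hold:
\begin{enumerate}
\item the graph $\Gb$ is planar;
\item $n_B$ divides $\lcm(Z)$ whenever a cycle $Z$ of $\G$ contains an edge of the block $B$;
\item $\omega$ divides $m(R)$.
\end{enumerate}
In this case a dual is obtained as follows. Take a planar dual $\mathcal P$ of $\Gb$, with edge set $R$. For each prime $p$, choose a maximal forest $F_p$ of $\mathcal P$ contained in $S_p$. Subdivide each edge $e$ of $\mathcal P$, lying in the block $B$, into a regular edge and a dotted edge, with respective labels
$$\ell^*(e):=\frac{n_B}{\ell(e)}\qquad\text{and}\qquad\lambda(e):=\prod_{p\,:\,e\in S_p\setminus F_p}p^{\,v_p(n_B)}.$$
Finally, add a disjoint dotted edge with label $m(R)/\omega$.
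\end{Thm}

\begin{Ex}
A triangle of regular edges with labels $2,3,5$ is dual to three parallel regular edges with labels $15,10,6$.

Two parallel regular edges with labels $2$ and $4$ satisfy (1) and (2). They have no dual, since $\omega=4$ and $m(R)=2$. After a disjoint dotted edge with label $2$ is added, a dual exists: it is a triangle with regular labels $2,1$ and dotted label $4$.
\end{Ex}

Without dotted edges the conditions become simpler.

\begin{Cor}\label{cor:dual}
Suppose that $D=\emptyset$. Then $(\G,\ell)$ has a dual if and only if $\G$ is planar and, for every block $B$ and every prime $p$ dividing some label in $B$, the labels in $B\cap S_p$ all have the same $p$-adic valuation and $B\setminus S_p$ is a forest.
\end{Cor}

Our construction also gives the relation between colorings and flows anticipated in \cite{DM}.

\begin{Cor}\label{cor:colorflow}
Let $(\G^*,\ell^*)$ be the dual constructed in Theorem \ref{thm:dual}. If $q$ is divisible by $\rho(\G,\ell)$ and by $\rho(\G^*,\ell^*)$, then $\chi_{\G,\ell}(q)=q^k\,\chi^*_{\G^*,\ell^*}(q)$.
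\end{Cor}

\section{Proof of Theorem \ref{thm:dual}}

Let $A\subseteq R$ and $e\in R\setminus A$. We say that $e$ \textit{depends} on $A$ if $\rk(A\cup\{e\})=\rk(A)$. In this case we set
$$n(e,A):=\gcd\{\lcm(Z):Z\text{ is a cycle of }\G\text{ with }e\in Z\subseteq A\cup D\cup\{e\}\}.$$
If $C$ is a circuit containing $e$, then $n(e,C\setminus\{e\})=n(C)$, because the regular edges of a cycle form a union of circuits.

We will use the following standard fact. If $R=A\sqcup A'\sqcup\{e\}$, then $e$ depends on $A$ for $\rk$ if and only if it does not depend on $A'$ for $\rk^*$.

\begin{Lem}\label{lem:ratio}
In any labelled graph,
$$\frac{m(A\cup\{e\})}{m(A)}=\begin{cases}\ell(e)/n(e,A)&\text{if $e$ depends on $A$},\\ \ell(e)&\text{otherwise}.\end{cases}$$
\end{Lem}

\begin{proof}
Fix a prime $p$, and put $S:=A\cup D$ and $S':=S\cup\{e\}$. By Lemma \ref{lem:smith}, the ratio has valuation $\sum_{j\geq1}(\alpha-\beta_j)$, where
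$$\alpha:=r(S')-r(S),\qquad\beta_j:=r((S')^{<j})-r(S^{<j}).$$
We have $\beta_j=1$ if $v_p(\ell(e))<j$ and $e$ lies on no cycle in $(S')^{<j}$. Otherwise $\beta_j=0$.

If $e$ depends on $A$, then $\alpha=0$, and $\beta_j=1$ exactly for $v_p(\ell(e))<j\leq v_p(n(e,A))$. If it does not, then $\alpha=1$, and $\beta_j=1$ exactly for $j>v_p(\ell(e))$. In both cases we get the stated valuation.
\end{proof}

\begin{Lem}\label{lem:nec}
If $(\G,\ell)$ has a dual $(\G^*,\ell^*)$, then conditions (1), (2) and (3) hold.
\end{Lem}

\begin{proof}
By Whitney's theorem \cite{Ox}, a graph is planar if and only if the dual of its matroid is graphic. This gives (1).

Suppose that $e$ depends on $A$, and write $R=A\sqcup A'\sqcup\{e\}$. Applying Lemma \ref{lem:ratio} to both graphs, we find
$$\frac{n(e,A)}{\ell(e)}=\frac{m(A)}{m(A\cup\{e\})}=\frac{m^*(A'\cup\{e\})}{m^*(A')}=\ell^*(e).$$
In particular $\ell(e)\ell^*(e)=n(C)$ for every edge $e$ of a circuit $C$. So $\ell(e)\ell^*(e)$ is constant on each block $B$ that is not a bridge, and its value is $n_B$. For a bridge, $n_B=\ell(e)$ still divides $\ell(e)\ell^*(e)$.

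Taking $A=R\setminus\{e\}$, we see that $\ell(e)\ell^*(e)$ divides $\lcm(Z)$ for every cycle $Z$ of $\G$ through $e$. This gives (2). Since duality is symmetric, we also have
\begin{equation}\label{eq:dualcycle}
\ell(e)\ell^*(e)\ \text{ divides }\ \lcm(Z^*)\quad\text{for every cycle $Z^*$ of $\G^*$ through $e\in R$},
\end{equation}
where $\lcm(Z^*)$ is computed with the labels $\ell^*$.

We now prove (3). Let $D^*$ be the set of dotted edges of $\G^*$, and let $r'$ be the rank function on all the edges of $\G^*$. Fix a prime $p$ and $j\geq1$. Let $U_j$ be the union of the sets $S_p\cap B$ over the blocks with $v_p(n_B)\geq j$. For $e\in U_j$, the number $\nu(e):=v_p(\ell(e)\ell^*(e))$ satisfies $\nu(e)\geq j$ and $\nu(e)>v_p(\ell^*(e))$.

We claim that no cycle of $\G^*$ inside $U_j\cup(D^*)^{<j}$ contains a regular edge. Otherwise, choose on this cycle a regular edge $e$ with $\nu(e)$ maximal. Every label on the cycle has valuation smaller than $\nu(e)$, which contradicts \eqref{eq:dualcycle}. By the claim,
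$$|U_j|+r'((D^*)^{<j})=r'(U_j\cup(D^*)^{<j})\leq r'(U_j\cup D^*)=\rk^*(U_j)+r'(D^*).$$
Together with \eqref{eq:kappa}, this gives
$$r'(D^*)-r'((D^*)^{<j})\ \geq\ |U_j|-\rk^*(U_j)=\sum_{B\,:\,v_p(n_B)\geq j}\kappa_p(B).$$
Summing over $j$ and using Lemma \ref{lem:smith}, we obtain $v_p(m^*(\emptyset))\geq v_p(\omega)$. Since $m^*(\emptyset)=m(R)$, condition (3) follows.
\end{proof}

\begin{Lem}\label{lem:suf}
If conditions (1), (2) and (3) hold, then the labelled graph $(\G^*,\ell^*)$ described in Theorem \ref{thm:dual} is a dual of $(\G,\ell)$.
\end{Lem}

\begin{proof}
Contracting the dotted edges of $\G^*$ gives $\mathcal P$ and an isolated vertex, so its rank function is $\rk^*$. Let $m'$ be its multiplicity function. We must prove that $m'(A')=m(R\setminus A')$ for all $A'\subseteq R$.

The dotted edges of $\G^*$ form a forest, so $m'(\emptyset)$ is the product of their labels. By \eqref{eq:kappa}, exactly $\kappa_p(B)$ edges of $B$ lie in $S_p\setminus F_p$. Hence $\prod_e\lambda(e)=\omega$ and $m'(\emptyset)=m(R)$.

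Next we compute the numbers $n(e,A)$ in both graphs. Suppose that $e\in B$ depends on $A$ in $\G$, and choose a circuit $C$ with $e\in C\subseteq A\cup\{e\}$. By (2) and the definitions,
$$n_B\mid n(e,A)\mid n(C)\mid n_B,$$
so $n(e,A)=n_B$.

A cycle $Z^*$ of $\G^*$ is the subdivision of a circuit $C^*$ of $\mathcal P$, which lies in a single block $B$. All the labels of $Z^*$ divide $n_B$. Fix a prime $p$. Since $F_p$ is a forest, some $e\in C^*$ is not in $F_p$. If $e\notin S_p$, then $v_p(\ell^*(e))=v_p(n_B)$. If $e\in S_p$, then $v_p(\lambda(e))=v_p(n_B)$. So $\lcm(Z^*)=n_B$, and in $\G^*$ too all the numbers $n(e,A')$ with $e\in B$ are equal to $n_B$.

Now write $R=A\sqcup A'\sqcup\{e\}$, with $e\in B$. By Lemma \ref{lem:ratio}, the two ratios
$$\frac{m'(A'\cup\{e\})}{m'(A')}\qquad\text{and}\qquad\frac{m(A)}{m(A\cup\{e\})}$$
are both equal to $n_B/\ell(e)$ if $e$ depends on $A$ in $\G$. Otherwise they are both equal to $\ell^*(e)/n_B=1/\ell(e)$. We conclude by induction on $|A'|$.
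\end{proof}

Lemmas \ref{lem:nec} and \ref{lem:suf} prove Theorem \ref{thm:dual}. It remains to deduce the corollaries.

\begin{proof}[Proof of Corollary \ref{cor:dual}]
Here $n_B=\lcm(B)$. Fix $p$ and write $\nu_B:=v_p(n_B)$. At the prime $p$, condition (2) says that $B^{<\nu_B}$ is a forest for every block $B$. By Lemma \ref{lem:smith},
$$v_p(m(R))=\sum_B\sum_{j=1}^{\nu_B}\bigl(r(B)-r(B^{<j})\bigr),$$
and each term is at most $r(B)-r(B^{<1})=\kappa_p(B)$. So condition (3) holds at $p$ if and only if $r(B^{<\nu_B})=r(B^{<1})$ whenever $\nu_B\geq1$. Together, the two conditions say that for these blocks $B^{<\nu_B}$ is a forest and is equal to $B^{<1}=B\setminus S_p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:colorflow}]
By \eqref{eq:tutte}, $M_{\G^*,\ell^*}(x,y)=M_{\G,\ell}(y,x)$. In the definition of $\tchi^*_{\G^*,\ell^*}$, the sign is $(-1)^{|R|-\rk^*(R)}=(-1)^{|\overline V|-k}$. The exponent of $t$ is $0$, because the dotted edges of $\G^*$ form a forest. So $\tchi_{\G,\ell}(t)=t^k\,\tchi^*_{\G^*,\ell^*}(t)$, and we apply Theorem \ref{thm:list} to both sides.
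\end{proof}

\section{Final comments}

By Remark \ref{rm:hard}, we cannot expect a simple description of all the small $q$ at which the coloring formula holds for a single graph. These coincidences disappear if we require the formula for subgraphs as well. Indeed, for each sublist $Y\subseteq X$,
$$\chi_Y(q)=\sum_{A\subseteq Y}(-1)^{|A|}\,|\Hom(\Gamma_A,\Z/q\Z)|\,q^{d-\rk(A)}.$$
By M\"obius inversion, $\chi_Y(q)=P_Y(q)$ for all $Y$ if and only if $q$ kills every $\Gamma_A$. So for \textit{every} $q\geq1$, the formula holds for all the labelled graphs obtained from $(\G,\ell)$ by deleting a set of regular edges if and only if $\rho\mid q$.

The bounds $2L$ and $h$ in Theorems \ref{thm:color} and \ref{thm:flow} are sharp, but we have not determined the best constant in Corollary \ref{cor:local}. By Remark \ref{rm:local}, it lies between $1$ and $6$.

\begin{Pb}
Does Corollary \ref{cor:local} hold for all $q>\Delta$?
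\end{Pb}

If $D=\emptyset$ and all the labels are equal to $a$, then $\tchi_{\G,\ell}(q)=a^{|V|}\chi_\G(q/a)$, where $\chi_\G$ is the ordinary chromatic polynomial. So the problem involves the values of $\chi_\G$ at rational points just above the maximum degree. This is the range in which Sokal \cite{So} conjectured that $\chi_\G$ has no real zeros.

\end{document}
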